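\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{slashed}

\begin{document}

\title{Dipole moments and $\tau$ decay in the decoupling limit of\\ a general two Higgs doublet model with $\mu-\tau$ flavor violation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Motivated by the coming measurements of electric dipole moments (EDMs) and of lepton universality, we study a general two Higgs doublet model with $\mu-\tau$ and $e-\tau$ flavor violation when the extra Higgs bosons have a large mass $M$. Its characteristic signals are the $\tau$-mass enhanced dipole moments and the non-universality in $\tau\to\mu\nu\bar\nu$. The known expressions for both fall as $1/M^4$. We show that both signals fall only as $1/M^2$, and we obtain the missing leading terms in closed form. For the dipole moments this term is a finite two-loop contribution, proportional to $\pi^2-6$, which exceeds the one-loop result above $8.5$ TeV. For couplings of unit size, it raises the mass limit from the electron EDM from about $75$ TeV to about $580$ TeV. For $\tau\to\mu\nu\bar\nu$ it is a box contribution which interferes constructively with the $W$ exchange for every Higgs spectrum, and it exceeds the tree-level result above $2\pi v\simeq1.5$ TeV. We also give the corrected relations among the muon dipole moments, the non-universality and the Michel parameter $\xi_\mu$.
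\end{abstract}

\maketitle

\section{Introduction}

The Higgs boson observed at the LHC has so far behaved as the Standard Model (SM) predicts. The data do not tell us, however, whether a second and heavier Higgs doublet exists. In a general two Higgs doublet model (2HDM) such a doublet has flavor violating Yukawa couplings, and precision experiments with leptons can detect it far beyond the reach of colliders.

Omura, Senaha and Tobe~\cite{OST1,OST2} showed that the $\mu-\tau$ flavor violating couplings give contributions to the muon anomalous magnetic moment (muon g-2) and the muon electric dipole moment (EDM) which are enhanced by $m_\tau/m_\mu$. They also found that these are correlated with a violation of lepton universality in $\tau\to\mu\nu\bar\nu$. The Michel parameters were then studied in Ref.~\cite{Tobe}, and the one-loop corrections to the $W$ and $Z$ vertices were added in Ref.~\cite{ATT}. A later survey considered Higgs masses from $0.5$ to $1.6$ TeV in this scenario~\cite{IKLT}.

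The two anomalies which motivated the scenario have since faded. The present results are~\cite{CMS,WP}
\begin{align}
{\rm BR}(h\to\mu\tau)<0.15\%,\qquad
a_\mu^{\rm Exp}-a_\mu^{\rm SM}=(38\pm63)\times10^{-11}.
\end{align}
Nothing now requires the extra Higgs bosons to be light. On the other hand, the same couplings will be probed by the muon EDM~\cite{PSI}, and their $e-\tau$ counterparts are probed by the electron EDM~\cite{JILA} and by $\mu\to e\gamma$~\cite{MEG}. It is therefore important to know the predictions when the mass $M$ of the second doublet is large.

The most complete calculation of the electron EDM and of $\mu\to e\gamma$ in the general 2HDM is that of Ref.~\cite{Alt}. It contains the two-loop terms up to second order in the Yukawa couplings. Two-loop terms whose combination of couplings already occurs at one loop are regarded there as small corrections and are omitted. The $\tau$-mass enhanced dipole is thus known at one loop, where it is an effect of dimension eight~\cite{PPR}. The known corrections to $\tau\to\mu\nu\bar\nu$ also fall as $1/M^4$.

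In this paper, we calculate the $1/M^2$ terms of both observables. Each appears one loop order above the lowest-order result and dominates at large $M$. The underlying ideas are familiar. Two-loop dipoles can exceed one-loop ones~\cite{BW,BZ}, and dimension-eight effects compete with loop-induced effects of dimension six~\cite{Davidson,PPR,HS}. To our knowledge, however, the two terms obtained here have not been included in studies of this model. Our main results are Eqs.~(\ref{K2}) and (\ref{delta}). All calculations are analytic.

Section II fixes our notation for the general 2HDM. In section III, we identify the diagrams which give the $1/M^2$ term of the dipole moments and evaluate them. In section IV, we calculate the correction to $\tau\to\mu\nu\bar\nu$, and then discuss the muon g-2, the muon and electron EDMs and $\mu\to e\gamma$. Section V contains a summary.

\section{General two Higgs doublet model}

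We use the Higgs basis of Ref.~\cite{OST2}, in which
\begin{align}
H_1=\begin{pmatrix}G^+\\ v/\sqrt2+\chi\end{pmatrix},\qquad
H_2=\begin{pmatrix}H^+\\ H^0\end{pmatrix},
\end{align}
with $v=246$ GeV. The neutral fields $\chi$ and $H^0$ are complex.

\subsection{Yukawa interactions}

In the mass basis of the charged leptons, the Yukawa interactions are
\begin{align}
{\cal L}=-\sum_m y_m\bar L_mH_1\ell_{Rm}-\sum_{m,n}\rho^{mn}\bar L_mH_2\ell_{Rn}+{\rm h.c.},
\end{align}
where $m,n=e,\mu,\tau$. We neglect neutrino masses. From now on $i$ and $j$ stand for $e$ or $\mu$. The scenario is defined by keeping only the complex couplings $\rho^{i\tau}$ and $\rho^{\tau j}$ among the Yukawa couplings of $H_2$.

\subsection{Higgs mass spectrum}

We allow the most general potential,
\begin{align}
V&=M_{11}^2|H_1|^2+M_{22}^2|H_2|^2+\frac{\lambda_1}{2}|H_1|^4+\frac{\lambda_2}{2}|H_2|^4
+\lambda_3|H_1|^2|H_2|^2+\lambda_4|H_1^\dagger H_2|^2\nonumber\\
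&\quad+\left[\frac{\lambda_5}{2}(H_1^\dagger H_2)^2
+\left(\lambda_6|H_1|^2+\lambda_7|H_2|^2-M_{12}^2\right)H_1^\dagger H_2+{\rm h.c.}\right].
\end{align}
The stationary condition gives $M_{12}^2=\lambda_6v^2/2$, and we define $M^2\equiv m_{H^+}^2=M_{22}^2+\lambda_3v^2/2$. In terms of the three real mass eigenstates $\phi$, we write $H^0=\sum_\phi u_\phi\phi/\sqrt2$. If the potential is real, $(u_h,u_H,u_A)=(c_{\beta\alpha},-s_{\beta\alpha},i)$ in the notation of Ref.~\cite{OST2}. The kinetic and mass terms of $H^0$ imply
\begin{align}
\sum_\phi u_\phi^2&=0,& \sum_\phi u_\phi^2m_\phi^2&=\lambda_5^*v^2,\nonumber\\
\sum_\phi|u_\phi|^2&=2,& \sum_\phi|u_\phi|^2m_\phi^2&=2M^2+\lambda_4v^2.
\label{sumrules}
\end{align}
By the decoupling limit we mean $M\gg v$ with the dimensionless couplings fixed. In this limit $u_h\simeq-\lambda_6^*v^2/M^2$.

\section{Lepton dipole moments in the decoupling limit}

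We parametrize the dipole interactions of the light leptons by
\begin{align}
{\cal L}=\frac e4D_{ij}\,\bar\ell_{Li}\sigma^{\mu\nu}\ell_{Rj}F_{\mu\nu}+{\rm h.c.}
\end{align}
With the conventions of Ref.~\cite{OST2}, the observables are
\begin{gather}
\delta a_i=m_i\,{\rm Re}\,D_{ii},\qquad d_i=-\frac e2\,{\rm Im}\,D_{ii},\nonumber\\
{\rm BR}(\mu\to e\gamma)=\frac{12\pi^3\alpha}{G_F^2m_\mu^2}\left(|D_{e\mu}|^2+|D_{\mu e}|^2\right).
\label{observables}
\end{gather}

\subsection{One-loop contribution}

The one-loop result is known~\cite{OST2,Alt}. It reads
\begin{align}
D_{ij}&=\frac{m_\tau}{16\pi^2}\rho^{i\tau}\rho^{\tau j}K_1+D_{ij}^{(0)},\label{D}\\
K_1&=\sum_\phi u_\phi^2f(m_\phi^2),\qquad
f(m^2)=\frac1{m^2}\left(\log\frac{m^2}{m_\tau^2}-\frac32\right).
\end{align}
The term without the $\tau$-mass enhancement is, at large $M$,
\begin{align}
D_{ij}^{(0)}=\frac{2(\rho\rho^\dagger)^{ij}m_j+m_i(\rho^\dagger\rho)^{ij}}{96\pi^2M^2}.
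\label{D0}
\end{align}
Its diagonal elements are real, so it gives no EDM.

We expand $f$ around $M^2$ for the two heavy states and use the first line of Eq.~(\ref{sumrules}). The $1/M^2$ term cancels, and
\begin{align}
K_1=-\frac{v^2}{M^4}\left[\lambda_5^*\left(L-\frac52\right)-\lambda_6^{*2}v^2f(m_h^2)\right]+\cdots,
\qquad L\equiv\log\frac{M^2}{m_\tau^2},
\label{K1}
\end{align}
where the dots fall as $1/M^6$ up to logarithms. No symmetry enforces this cancellation at higher orders.

\subsection{Diagrams at order $1/M^2$}

Let us find all two-loop terms of order $1/M^2$ which survive for $y_e=y_\mu=0$. The lepton line from $\ell_{Rj}$ to $L_i$ must begin with $\rho^{\tau j}$ and end with $\rho^{i\tau}$. It must also contain $y_\tau$, which is the only coupling that connects $L_\tau$ to $\tau_R$. Any further light lepton is created and destroyed by a coupling $\rho$ and its complex conjugate. Hence the leptons absorb two units of $H_2$ number. These have to be supplied by $\lambda_5^*$, or by two factors chosen from $\lambda_6^*$, $\lambda_7^*$ and $M_{12}^{2*}$. An insertion of $M_{12}^2$ costs a factor $v^2/M^2$.

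A term of order $1/M^2$ is the matrix element of one dimension-six operator in the theory without $H_2$. Through two loops there are three cases.

(i) The operator is generated at tree level. Its coefficient is then of the type $\lambda_6^*\rho$, $\rho\rho^*$ or $|\lambda_6|^2$. None of these contains the required couplings, and loops of light fields cannot provide them.

(ii) The operator is generated at one loop. The tree graph joining the two $\rho$ vertices to $\lambda_5^*$ has four lepton legs and two $H_1$ legs. A loop closed with $y_\tau$ leaves either four leptons and a scalar, which has dimension above six, or the operator $|H_1|^2\bar L_iH_1\ell_{Rj}$. Graphs with two of $\lambda_{6,7}^*$ leave operators of dimension above six. The operator $|H_1|^2\bar L_iH_1\ell_{Rj}$ shifts the Higgs coupling of the light leptons. It gives a one-loop dipole only if a light lepton reabsorbs the Higgs boson, and this vanishes for $y_e=y_\mu=0$.

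(iii) The dipole operator itself is generated, with one external $H_1$. A graph with three Yukawa vertices and $n$ quartic vertices then has $n+1$ loops, and additional Yukawa or gauge lines increase this number. Since $n\geq1$, the first contribution has two loops and a single quartic vertex. That vertex must be $\lambda_5^*$.

Only one topology remains. Its lepton line is
\begin{align}
\ell_{Rj}\ \xrightarrow[\ x_1\ ]{\rho^{\tau j}}\ L_\tau\ \xrightarrow[\ x_2\ ]{y_\tau}\ \tau_R\ \xrightarrow[\ x_3\ ]{\rho^{i\tau}}\ L_i .
\end{align}
Heavy $H_2$ lines join $x_1$ and $x_3$ to the quartic vertex at $z$, and a light $H_1$ line joins $x_2$ to $z$. The relevant part of the potential is
\begin{align}
V\supset\lambda_5^*\frac v{\sqrt2}\left[(H^{0*})^2\chi+H^{0*}H^-G^+\right].
\label{vertex}
\end{align}
The first term gives a diagram with an internal $\tau_L$ and three neutral scalars. It has weight 2 from the two contractions of $(H^{0*})^2$. The second term gives a diagram with $\nu_\tau$, $H^+$ and $G^+$, and it has weight 1.

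\subsection{Leptons in a constant field}

It is convenient to use propagators in a constant electromagnetic field~\cite{Schwinger}. We work in Euclidean space, absorb $e$ into the field, and define
\begin{align}
\Pi_\mu=-i\partial_\mu-qA_\mu,\qquad
\Sigma=\frac i2F_{\mu\nu}\gamma_\mu\gamma_\nu,\qquad
\slashed\Pi^2=\Pi^2+q\Sigma
\end{align}
for a particle of charge $q$. A propagator from $x'$ to $x$ is the product of the straight-line phase $\exp(iq\int_{x'}^xA)$ and a translation invariant kernel. To first order in $F$, the scalar kernel is the free one, and the fermion kernel is
\begin{align}
\frac{-i\slashed k+m}{k^2+m^2}-\frac q2\frac{\{-i\slashed k+m,\Sigma\}}{(k^2+m^2)^2}.
\label{propagator}
\end{align}

Let $Q=-1$ be the charge of the external leptons. After its straight-line phase is removed, the kernel of $\bar\ell_{Li}\cdots\ell_{Rj}$ in the effective action has the expansion
\begin{align}
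{\cal K}={\cal K}_0+{\cal K}_pp^2+{\cal K}_\Sigma\Sigma+\cdots .
\end{align}
The first term renormalizes the lepton mass matrix. The second represents $\Pi^2$, which becomes $-Q\Sigma$ by the equation of motion. The dipole coefficient is therefore ${\cal K}_\Sigma-Q{\cal K}_p$.

We fix the normalization with the one-loop diagram. Writing $\int_k=\int d^4k/(2\pi)^4$, we have
\begin{align}
{\cal K}=-\rho^{i\tau}\rho^{\tau j}m_\tau\sum_\phi\frac{u_\phi^2}2\int_k
\left[\frac1{k^2+m_\tau^2}-\frac{Q\Sigma}{(k^2+m_\tau^2)^2}\right]\frac1{(p-k)^2+m_\phi^2}.
\end{align}
For $m_\tau\ll m_\phi$, the integral contains $-[Q\Sigma\{\log(m_\phi^2/m_\tau^2)-1\}+p^2/2]/(16\pi^2m_\phi^2)$. Thus
\begin{align}
{\cal K}_\Sigma-Q{\cal K}_p=\frac{Qm_\tau}{32\pi^2}\rho^{i\tau}\rho^{\tau j}K_1,
\label{norm}
\end{align}
which reproduces the known function $f$, including its constant $-3/2$.

\subsection{Two-loop contribution}

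At order $1/M^2$ we may neglect the light masses in the loops. Let the lepton line $x_1\to x_2$ have momentum $k$ and charge $q_1$, and let $x_2\to x_3$ have momentum $l$ and charge $q_2$. At $p=0$, the scalar lines $x_1\to z$, $z\to x_3$ and $x_2\to z$ carry $-k$, $-l$ and $k-l$. Their propagators are
\begin{align}
a=\frac1{k^2+M_a^2},\qquad b=\frac1{l^2+M_b^2},\qquad c=\frac1{(k-l)^2}.
\end{align}
We set $M_a=M_b=M$ at the end.

The four vertices contribute $-\rho^{i\tau}\rho^{\tau j}\lambda_5^*y_\tau v/\sqrt2$ to the effective action, and the two lepton propagators contribute $(-i)^2$. With the weights from Eq.~(\ref{vertex}), we obtain
\begin{align}
{\cal K}=\rho^{i\tau}\rho^{\tau j}m_\tau\lambda_5^*\left[2T(Q,Q)+T(0,Q)\right].
\label{kernel}
\end{align}
Here $T(q_1,q_2)$ is the two-loop integral in the external field. For $F=0$ it is
\begin{align}
T=\int_k\int_l s(l+p)\,s(k+p)\,abc,\qquad s(k)=\frac{\slashed k}{k^2}.
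\end{align}
Its $p^2$ term and its terms linear in $F$ converge in both the ultraviolet and the infrared. We can therefore evaluate them in four dimensions.

First, we consider the $p^2$ term. We apply $\partial_p^2/8$ and use $\partial^2s=-4\slashed k/k^4$ and $\partial_\mu s=-\slashed k\gamma_\mu\slashed k/k^4$. The result is
\begin{align}
T_p=\int_k\int_l\frac{abc}{k^4l^4}\left[(k\cdot l)^2-\frac{k\cdot l}2(k^2+l^2)\right]
=-\frac12\int_k\int_l ab\,\frac{k\cdot l}{k^4l^4}=0.
\end{align}

Second, we insert the $\Sigma$ term of Eq.~(\ref{propagator}) in either lepton line. Using $l_\mu k_\nu\to\delta_{\mu\nu}k\cdot l/4$ and $\gamma_\mu\Sigma\gamma_\mu=0$, we find
\begin{align}
T_{\rm spin}=-\frac\Sigma2\int_k\int_l\frac{abc}{k^2l^2}\,(k\cdot l)\left(\frac{q_1}{k^2}+\frac{q_2}{l^2}\right).
\label{spin}
\end{align}

Third, we include the phases. The three scalar lines have charges $Q-q_1$, $Q-q_2$ and $q_1-q_2$. The product of all five phases is the external phase times $e^{i\Phi}$, where $\Phi$ is a sum of fluxes through three triangles:
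\begin{align}
\Phi=\frac12\left[q_1F(x_2-x_1,z-x_1)-q_2F(x_3-x_2,x_3-z)+QF(z-x_1,x_3-z)\right].
\end{align}
Here $F(u,w)=F_{\mu\nu}u_\mu w_\nu$. The displacement along a line acts on its propagator as $i$ times the derivative with respect to its momentum. Thus $x_2-x_1$ and $x_3-x_2$ act on $s(k)$ and $s(l)$, while $z-x_1$ and $x_3-z$ become the factors $2ika$ and $2ilb$. The term $i\Phi$ gives
\begin{align}
T_{\rm flux}=\int_k\int_l\frac{abc}{k^2l^2}
\left[-iq_1a\,\slashed l\,F(\gamma,k)+iq_2b\,F(\gamma,l)\,\slashed k-2iQab\,F(k,l)\,\slashed l\slashed k\right].
\end{align}
Let $G=k^2l^2-(k\cdot l)^2$. Under a common rotation of $k$ and $l$, each of the six squares $(k_\mu l_\nu-k_\nu l_\mu)^2$ averages to $G/6$. Hence $iF(k,l)\slashed l\slashed k\to-G\Sigma/6$, and
\begin{align}
T_{\rm flux}=\Sigma\int_k\int_l\frac{abc}{k^2l^2}\left[\frac{k\cdot l}2(q_1a+q_2b)+\frac Q3Gab\right].
\label{flux}
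\end{align}

We now integrate over the angle between $k$ and $l$. Let $x=k^2$ and $y=l^2$, let $x_<$ and $x_>$ be the smaller and the larger of them, and let $r=x_</x_>$. From $\langle c\rangle=1/x_>$ and $2k\cdot l=x+y-1/c$, it follows that
\begin{align}
\langle c\,k\cdot l\rangle=\frac r2,\qquad \langle c\,G\rangle=\frac{x_<}4(3-r).
\end{align}
The sum of Eqs.~(\ref{spin}) and (\ref{flux}) is then
\begin{align}
T_{\rm spin}+T_{\rm flux}=\frac{\Sigma}{(16\pi^2)^2}\left(-q_1J_1-q_2J_2+QJ_0\right),
\end{align}
where
\begin{align}
J_1=\frac14\int_0^\infty\!dx\,dy\,\frac rx\,\frac{d(xa)}{dx}\,b,\qquad
J_0=\frac1{12}\int_0^\infty\!dx\,dy\,x_<(3-r)\,\frac{da}{dx}\frac{db}{dy}.
\end{align}
The integral $J_2$ is $J_1$ with $M_a\leftrightarrow M_b$.

We integrate by parts, and all boundary terms vanish. In $J_1$, the derivative $\partial_x(r/x)$ is zero for $x<y$ and equals $-2y/x^3$ for $x>y$. In $J_0$, the function $x_<(3-r)$ has continuous first derivatives, and its mixed second derivative is $2x_</x_>^2$. Therefore
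\begin{align}
J_1=\frac12\int_{x>y}dx\,dy\,\frac y{x^2}\,ab,\qquad J_0=\frac{J_1+J_2}3.
\label{J}
\end{align}
For equal masses, the $y$ integration gives
\begin{align}
2M^2J_1&=\int_0^\infty dx\,\frac{x-\log(1+x)}{x^2(1+x)}\nonumber\\
&=\int_0^\infty dx\left[\frac d{dx}\frac{\log(1+x)}x+\frac{\log(1+x)}{x(1+x)}\right]=\frac{\pi^2}6-1.
\end{align}

The coefficient of $\Sigma$ in $2T(Q,Q)+T(0,Q)$ is $-Q(J_1+2J_2)/(16\pi^2)^2$. We insert it in Eq.~(\ref{kernel}) and compare with Eq.~(\ref{norm}). We conclude that $K_1$ in Eq.~(\ref{D}) has to be replaced by $K_1+K_2$, where
\begin{align}
K_2=-\frac{\lambda_5^*}{8\pi^2}(J_1+2J_2)=-\frac{\pi^2-6}{32\pi^2}\,\frac{\lambda_5^*}{M^2}.
\label{K2}
\end{align}
By the argument of section III B, this is the complete $\tau$-mass enhanced term of order $1/M^2$ through two loops, for an arbitrary Higgs potential.\footnote{The calculation also covers the three-doublet models of Ref.~\cite{ATT}, in which different heavy doublets $H_a$ and $H_b$ carry the couplings $\rho^{\tau\mu}$ and $\rho^{\mu\tau}$. There $\lambda_5$ is the coefficient of $(H_1^\dagger H_a)(H_1^\dagger H_b)$. With $t=M_a^2/M_b^2$, Eq.~(\ref{J}) gives $2M_a^2J_1=[\pi^2/6-{\rm Li}_2(1-t)]/t+\log t-1$.}

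The flux term can be checked in a second way. For $q_1=q_2=Q$ the scalars are neutral, and $\Phi=QF(x_2-x_1,x_3-x_2)/2$ involves only the lepton lines. Differentiating $s(k)$ and $s(l)$ gives
\begin{align}
T_{\rm flux}=\frac{Q\Sigma}3\int_k\int_l\frac{abc\,G}{k^4l^4}
=\frac{Q\Sigma}{(16\pi^2)^2}\,\frac{\pi^2+3}{18M^2}.
\end{align}
Equation~(\ref{flux}), which has a different integrand, gives $[1/2+(\pi^2-6)/18]/M^2$ for the last factor. The two results agree.

For $\lambda_6=0$, the sum of Eqs.~(\ref{K1}) and (\ref{K2}) is
\begin{align}
K_1+K_2=-\lambda_5^*\frac{v^2}{M^4}\left(L-\frac52\right)(1+R_d),\qquad
R_d=\frac{\pi^2-6}{32\pi^2}\,\frac{M^2}{v^2(L-5/2)}.
\label{Rd}
\end{align}
We stress that the two terms have the same phase and cannot cancel. Their ratio $R_d$ contains no unknown coupling, and it reaches one at $M\simeq8.5$ TeV.

\section{$\tau$- and $\mu$-physics at large $M$}

We now turn to the observables. The numerical values below follow from our formulas with $m_\tau=1.777$ GeV, and we take $\lambda_6=0$ unless stated otherwise. We have not included the running between $M$ and the lepton masses, which we estimate to change each dipole term by $10-30\%$. We also omit two-loop terms of order $v^2/M^4$ and those proportional to $m_e$ or $m_\mu$. The former are ordinary corrections to $K_1$, and near $1$ TeV they can be comparable to $K_2$.

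\subsection{$\tau\to\mu\nu\bar\nu$}

In this subsection the Higgs potential is arbitrary, and we keep only $\rho^{\mu\tau}$ and $\rho^{\tau\mu}$. The charged Higgs boson mediates $\tau^-\to\mu^-\nu_\mu\bar\nu_\tau$ at tree level. The relative change of the rate is~\cite{OST2}
\begin{align}
\delta_{\rm tree}=\frac{|\rho^{\mu\tau}\rho^{\tau\mu}|^2v^4}{16M^4}.
\end{align}
It is of order $1/M^4$ because the neutrino flavors differ from those in the SM, so that there is no interference.

The box diagram with one charged and one neutral Higgs boson does produce the SM final state. Its loop integral is the one familiar from meson mixing~\cite{ASW}. Boxes are negligible for $\tau$ decay in flavor conserving models of type II and X~\cite{KT,ASY}, where the muon coupling is small. They are absent from the analyses of the present scenario in Refs.~\cite{OST2,Tobe,ATT}.

Let $X=\rho\rho^\dagger$. On each of the two lepton lines, a doublet lepton emits an $H_2$, propagates as a right-handed lepton and absorbs an $H_2$. At zero external momenta, the Euclidean effective Lagrangian contains
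\begin{align}
\frac12\sum_{\alpha,\beta}\int_k\frac{\Delta_\alpha\Delta_\beta}{k^4}
(\bar L^\alpha\slashed kXL^\beta)(\bar L^\beta\slashed kXL^\alpha).
\end{align}
Here $\alpha$ and $\beta$ label the isospin components, whose scalar propagators are
\begin{align}
\Delta_+=\frac1{k^2+M^2},\qquad \Delta_0=\sum_\phi\frac{|u_\phi|^2/2}{k^2+m_\phi^2}.
\end{align}
Contractions with $\langle H^0H^0\rangle$ involve four charged leptons and do not enter. The two terms with $\alpha\neq\beta$ give, in Minkowski space,
\begin{align}
{\cal L}_{\rm box}&=-\frac B{64\pi^2}(\bar\nu_L\gamma^\mu X\ell_L)(\bar\ell_L\gamma_\mu X\nu_L),\\
B&=\sum_\phi\frac{|u_\phi|^2}2\,\frac{\log(m_\phi^2/M^2)}{m_\phi^2-M^2}>0.
\end{align}
The $W$ exchange is $-(2/v^2)(\bar\nu_L\gamma^\mu\ell_L)(\bar\ell_L\gamma_\mu\nu_L)$, which has the same structure and sign. The amplitude of $\tau^-\to\mu^-\bar\nu_\mu\nu_\tau$ is thus multiplied by $1+v^2BX^{\tau\tau}X^{\mu\mu}/(128\pi^2)$. We have $X^{\tau\tau}X^{\mu\mu}=|\rho^{\mu\tau}\rho^{\tau\mu}|^2$, and $X^{ee}=0$ leaves $\tau\to e\nu\bar\nu$ without a box correction.

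The remaining boxes are either suppressed by lepton masses or are corrections to the non-interfering tree amplitude. Oblique corrections cancel in the ratio of the $\mu$ and $e$ modes. The last effect is the relative shift $\delta g_\mu$ of the $W\mu\nu$ vertex, which for $\lambda_6=0$ is~\cite{ATT}
\begin{align}
\delta g_\mu=\frac{|\rho^{\mu\tau}|^2}{32\pi^2}\sum_{\phi=H,A}I\!\left(\frac{m_\phi^2}{M^2}\right),\qquad
I(x)=\frac12+\frac{1+x}{4(1-x)}\log x .
\end{align}
Since $I(x)\simeq-(\log x)^2/24$ near $x=1$, this shift also falls as $1/M^4$. It enters $\pi\to\mu\nu$ in the same way, so it cancels in the double ratio
\begin{align}
\delta\equiv\frac{(g_\mu/g_e)_\tau^2}{(g_\mu/g_e)_\pi^2}-1
=|\rho^{\mu\tau}\rho^{\tau\mu}|^2\left(\frac{v^4}{16M^4}+\frac{v^2B}{64\pi^2}\right).
\label{delta}
\end{align}

The box term cannot be tuned away by the neutral Higgs masses and mixings. To see this, we use $\log(x/y)/(x-y)\geq2/(x+y)$, the convexity of $1/x$, and the second line of Eq.~(\ref{sumrules}). They give
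\begin{align}
B\geq\sum_\phi\frac{|u_\phi|^2}2\,\frac2{m_\phi^2+M^2}\geq\frac1{M^2+\lambda_4v^2/4}.
\end{align}
Equality holds for a degenerate and unmixed doublet. In the decoupling limit $B\to1/M^2$, and
\begin{align}
\delta=\delta_{\rm tree}(1+R_\tau),\qquad
R_\tau=\left(\frac M{2\pi v}\right)^2=\left(\frac M{1.55~{\rm TeV}}\right)^2.
\label{Rtau}
\end{align}
The box is a $5\%$ effect at the benchmark $M=350$ GeV of Ref.~\cite{OST2}, but it doubles the prediction at the upper end of the range in Ref.~\cite{IKLT}. At such masses it is also much larger than the vertex correction. For $\lambda_6=0$ and $\lambda_4=\lambda_5$, the ratio of $2|\delta g_\mu|$ to the box term is $\lambda_5^2v^2/(6|\rho^{\tau\mu}|^2M^2)$. This is $1\%$ at $M=1$ TeV for unit couplings.

The data $(g_\mu/g_e)_\tau=1.0002\pm0.0011$~\cite{HFLAV} and $(g_\mu/g_e)_\pi=1.0010\pm0.0009$~\cite{Bryman} give $\delta<4.1\times10^{-3}$ at $2\sigma$. The limit on $|\rho^{\mu\tau}\rho^{\tau\mu}|$ then improves from $4.2$ to $3.5$ at $M=1$ TeV, and from $10.8$ to $7.5$ at $M=1.6$ TeV.

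The box also changes the relation to the Michel parameter $\xi_\mu$. Only the right-handed tree amplitude shifts this parameter, by $\Delta\xi_\mu=-2\delta_{\rm tree}$~\cite{Tobe}. The relation $\delta=-\Delta\xi_\mu/2$ of Ref.~\cite{Tobe} therefore becomes
\begin{align}
\delta=-\frac{\Delta\xi_\mu}2\left(1+\frac{M^2}{4\pi^2v^2}\right).
\end{align}
In principle, the two measurements determine $M$ without any knowledge of the Yukawa couplings.

\subsection{Muon g-2 and muon EDM}

The EDM of a light lepton follows from Eqs.~(\ref{observables}) and (\ref{Rd}):
\begin{align}
d_i=\frac{e\,m_\tau}{32\pi^2}\,{\rm Im}\!\left(\lambda_5^*\rho^{i\tau}\rho^{\tau i}\right)
\left[\frac{v^2}{M^4}\left(L-\frac52\right)+\frac{\pi^2-6}{32\pi^2M^2}\right].
\label{edm}
\end{align}
Since $D^{(0)}_{ii}$ is real, the two-loop term is the leading one at large $M$. The muon g-2 has in addition the one-loop term $m_\mu D_{\mu\mu}^{(0)}$, which also falls as $1/M^2$. For $|\rho^{\mu\tau}|=|\rho^{\tau\mu}|$ and real couplings, the contribution of $K_2$ is $0.41|\lambda_5|$ times this term in magnitude.

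Let $\Delta_\mu=m_\mu(D_{\mu\mu}-D^{(0)}_{\mu\mu})$ be the enhanced part of the muon dipole. Its real part contributes to $\delta a_\mu$, and its imaginary part is $-2m_\mu d_\mu/e$. Eliminating the Yukawa couplings between Eqs.~(\ref{Rd}) and (\ref{Rtau}), we obtain
\begin{align}
\delta=\left[\frac{4\pi^2M^2\,|\Delta_\mu|}{m_\mu m_\tau|\lambda_5|(L-5/2)}\right]^2\frac{1+R_\tau}{(1+R_d)^2}.
\label{correlation}
\end{align}
Without the last factor, this is the large-$M$ form of the correlation found in Ref.~\cite{OST2}. That factor is $1.4$, $1.9$ and $3.6$ for $M=1$, $1.6$ and $3$ TeV.

For example, suppose that the PSI experiment finds $|d_\mu|=6\times10^{-23}~e\cdot{\rm cm}$, which is its planned sensitivity~\cite{PSI}. For $|\lambda_5|=1$ and $M=1.6$ TeV, Eq.~(\ref{correlation}) then requires $\delta\geq1.8\times10^{-3}$, whereas the lowest-order formulas give $1.0\times10^{-3}$.

\subsection{Electron EDM}

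The largest change occurs for the $e-\tau$ couplings, because the electron EDM probes masses far above $8.5$ TeV. The limit is $|d_e|<4.1\times10^{-30}~e\cdot{\rm cm}$~\cite{JILA}. The two terms in Eq.~(\ref{edm}) have the same sign, so the second one alone gives
\begin{align}
\left|{\rm Im}\!\left(\lambda_5^*\rho^{e\tau}\rho^{\tau e}\right)\right|\lesssim\left(\frac M{580~{\rm TeV}}\right)^2.
\label{eEDM}
\end{align}
When the left-hand side equals one, the one-loop formula excludes only $M\lesssim75$ TeV. At $M=100$ TeV, the limit on the couplings is about $100$ times stronger than the one-loop limit. The $\lambda_6$ term in Eq.~(\ref{K1}) falls as $1/M^4$, so Eq.~(\ref{eEDM}) applies to an arbitrary potential at sufficiently large $M$.

We also note that the mass reach now grows as the inverse square root of the experimental limit, rather than the inverse fourth root. As usual, the bound assumes no cancellation against couplings outside the scenario, such as $\rho^{ee}$.

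\subsection{$\mu\to e\gamma$}

Finally, we consider the case in which only $\rho^{e\tau}$ and $\rho^{\tau\mu}$ are nonzero. The case of $\rho^{\mu\tau}$ and $\rho^{\tau e}$ is identical. The off-diagonal elements of $D^{(0)}$ then vanish. The limit ${\rm BR}(\mu\to e\gamma)<1.5\times10^{-13}$~\cite{MEG} gives $|D_{e\mu}|<2.9\times10^{-13}~{\rm GeV}^{-1}$, or
\begin{align}
|\lambda_5\rho^{e\tau}\rho^{\tau\mu}|\,\frac{v^2}{M^4}\left(L-\frac52\right)(1+R_d)<2.6\times10^{-11}~{\rm GeV}^{-2}.
\end{align}
For unit couplings, the mass limit rises from $14$ TeV to $23$ TeV.

If $\rho^{\mu\tau}$ is also present, $D^{(0)}_{e\mu}$ has to be added. The two-loop term is then $0.62\,|\lambda_5\rho^{\tau\mu}/\rho^{\mu\tau}|$ times this contribution in magnitude, so both are needed at large $M$.

\section{Summary}

We have studied the general 2HDM with $\mu-\tau$ and $e-\tau$ flavor violation in the decoupling limit. The established expressions for the $\tau$-mass enhanced dipole moments and for the non-universality in $\tau\to\mu\nu\bar\nu$ fall as $1/M^4$. We have shown that they miss the leading $1/M^2$ terms, and we have calculated those terms.

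For the dipole moments, the leading term is the two-loop contribution in Eq.~(\ref{K2}). It is a few percent of the one-loop result at $1-2$ TeV, and it dominates above $8.5$ TeV. For unit couplings it extends the mass reach of the electron EDM by a factor of almost eight.

For $\tau\to\mu\nu\bar\nu$, the leading term is the box contribution in Eq.~(\ref{delta}). It is positive for every Higgs spectrum and is already as large as the tree-level term at $1.5$ TeV. It changes the correlations with the muon dipole moments and with the Michel parameter by a factor of about two at that mass.

Table~\ref{summary} collects the numerical consequences. A resummation of the logarithms between $M$ and the lepton masses remains to be done, and it would be needed to predict the dipole moments more accurately than a few tens of percent.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
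$M$ [TeV] & $R_\tau$ (box/tree) & $R_d$ (two-loop/one-loop) & \multicolumn{2}{c|}{limit on $|{\rm Im}(\lambda_5^*\rho^{e\tau}\rho^{\tau e})|$}\\
\cline{4-5}
 & & & one loop & this work\\
\hline
1 & 0.42 & 0.020 & $6.0\times10^{-8}$ & $5.9\times10^{-8}$\\
1.6 & 1.07 & 0.047 & $3.6\times10^{-7}$ & $3.4\times10^{-7}$\\
3 & 3.8 & 0.15 & $4.0\times10^{-6}$ & $3.5\times10^{-6}$\\
10 & 42 & 1.4 & $4.1\times10^{-4}$ & $1.7\times10^{-4}$\\
30 & 380 & 11 & $2.9\times10^{-2}$ & $2.5\times10^{-3}$\\
100 & 4200 & 104 & $3.1$ & $3.0\times10^{-2}$\\
\hline
\end{tabular}
\end{center}
\caption{Ratios of the new terms to the known ones, from Eqs.~(\ref{Rtau}) and (\ref{Rd}), and the upper limit from the electron EDM. We take $\lambda_6=0$ and do not include renormalization group running.}
\label{summary}
\end{table}

\end{document}
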